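\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of an $R=T$ theorem]{A short proof of the Berger--Klosin
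$R=T$ theorem for residually reducible Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $R=T$ theorem of Berger and Klosin for self-dual
crystalline deformations of a non-split extension of two absolutely irreducible
mod $p$ Galois representations. The universal deformation and its dual have the
same trace, while their reductions are non-split in opposite directions.
Comparing their corner entries in suitable bases produces a generator of the
ideal of reducibility. The same choice of basis makes the deformation triangular
modulo this ideal. Neither generalized matrix algebras nor any representability
theorem for pseudocharacters is needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $F$, an odd prime $p$ unramified in $F$, and a finite set
$\Sigma$ of primes of $F$ which includes those above $p$. Write $G_\Sigma$ for
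the largest quotient of the absolute Galois group of $F$ unramified at the finite
places outside $\Sigma$. Our coefficient field is a finite extension $E/\bfQ_p$,
with valuation ring $\Oo$, uniformizer $\varpi$ and residue field $\bfF$.
Consider a non-split crystalline extension
\begin{equation}\label{rho0}
\rho_0=\begin{bmatrix}\rho_1&b_0\\0&\rho_2\end{bmatrix}:
G_\Sigma\to\GL_n(\bfF),\qquad p>n,
\end{equation}
in which $\rho_1\not\cong\rho_2$ are absolutely irreducible of dimensions $n_1$
and $n_2$. Let $R_\Sigma$ be its universal self-dual crystalline deformation
ring, for a duality which fixes both $\rho_i$. Let $I\subset R_\Sigma$ be the
ideal of reducibility, and let $\phi:R_\Sigma\twoheadrightarrow\bfT_\Sigma$ be
the quotient cut out by a family of $\Oo$-valued deformations. In applications
$\bfT_\Sigma$ is a Hecke algebra. The main theorem of Berger and Klosin
\cite[Theorem 8.5]{BK13} says that $\phi$ is an isomorphism provided that
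\begin{itemize}
\item each $\rho_i$ has crystalline deformation ring $\Oo$, with universal
deformation $\tilde\rho_i$;
\item the class of $\rho_0$ spans the Selmer group
$H^1_\Sigma(F,\Hom_\bfF(\rho_2,\rho_1))$;
\item the Selmer group of $\Hom_\Oo(\tilde\rho_2,\tilde\rho_1)\otimes E/\Oo$ is
finite, of order at most $\#\bfT_\Sigma/\phi(I)$.
\end{itemize}
The purpose of this note is to give a simpler proof of this result
(Theorem \ref{main1}) and of its companion \cite[Theorem 8.6]{BK13} for the case
$\bfT_\Sigma/\phi(I)=\Oo$ (Theorem \ref{main2}). No hypothesis is added. We also
do not need the family of deformations to be finite, or the duality to be an
involution.

Two facts lie at the centre of the theorem: $I$ is principal, and the universal
deformation $\rho$ is block triangular modulo $I$. In \cite{BK13} the first is
drawn from the theory of Bella\"iche and Chenevier \cite[Chapter 1]{BC09}. Two
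Cayley--Hamilton quotients of the group algebra are given compatible structures
of generalized matrix algebra, with idempotents adapted to the duality. The
second fact is drawn from the Nyssen--Rouquier representability theorem for
pseudocharacters and a theorem of Urban \cite{Urb99}.

We obtain both facts by diagonalizing one matrix (section \ref{principality}).
Since $p>n$, some element $z$ of the group algebra acts on $\rho_0$ with the
distinct eigenvalues $1,\dots,n$. Write $\rho$ and its dual $\sigma$ in
eigenbases for $z$. Equality of their traces gives
\[
\rho_{1n}(x)\,\rho_{n1}(y)=\sigma_{1n}(x)\,\sigma_{n1}(y)
\]
for all $x,y$ in the group algebra. The entry $\rho_{1n}$ takes the value $1$,
say at $x_0$, because $\rho_0$ is non-split. The entry $\sigma_{n1}$ takes the
value $1$ because duality reverses the extension. Hence the values of
$\rho_{n1}$ are exactly the multiples of $\sigma_{1n}(x_0)$. A direct calculation
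shows that these values form the ideal $I$, and that the whole lower left block
of $\rho$ has entries in it.

For the rest we keep the plan of \cite{BK13}, which has its origins in
\cite{Cal06} and \cite{BK11}. Sections \ref{selmer} and \ref{setup} fix the local
conditions and the deformation problem. Section \ref{triangular} bounds
$R_\Sigma/I$ by a condensed form of the cocycle arguments of
\cite[Proposition 6.2 and Theorem 6.4]{BK13}. In section \ref{RT} a standard
application of Nakayama's lemma to $\ker\phi$ takes the place of the commutative
algebra criterion \cite[Theorem 7.1]{BK13}, whose proof compares the two rings
modulo every power of $I$. Apart from textbook algebra, we use only the existence
of universal deformation rings and the basic facts on crystalline representations
listed in section \ref{selmer}. No result of \cite{BK13} is assumed. The
applications given there to imaginary quadratic fields and Yoshida lifts are not
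revisited.

Let us indicate how section \ref{principality} is related to earlier work.
Recovering products of matrix entries from the trace, after diagonalizing a
suitable element, is a device of Wiles \cite{Wil88} in dimension two. Lifted
idempotents play this role in higher dimension in \cite{Urb99} and \cite{BC09}.
The description of $I$ by lower left entries can be deduced from
\cite[Proposition 1.5.1]{BC09}, as is done for reduced rings by Akers
\cite[Section 3]{Ake25}. The closest antecedent of our principality argument is
\cite[Propositions 1.7.4 and 1.7.5]{BC09}, as applied in
\cite[Theorem 4.2]{BK19}. There two representations with opposite non-split
reductions force $I$ to be principal, provided that the ring is reduced and the
trace is generically irreducible. Neither property is known in advance for
$R_\Sigma$. Our observation is that self-duality supplies the second
representation, and that the identity above then needs neither property. The
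later variants of the method in \cite{BK19}, \cite{Ake25} and \cite{Hua23} have
different hypotheses, and all of them rely on the structure theory of
\cite{BC09}.

\section{Principality of the ideal of reducibility}\label{principality}

In this section $A$ is a henselian local ring in which $n!$ is invertible, $\fm$
is its maximal ideal and $\bfF=A/\fm$. A bar denotes reduction modulo $\fm$.
Representations of an $A$-algebra $\Lambda$ are understood to be $A$-linear. Fix
a representation $\rho:\Lambda\to M_n(A)$ such that
\[
\ov\rho=\begin{bmatrix}\rho_1&*\\0&\rho_2\end{bmatrix}
\]
is non-split, with $\rho_1\not\cong\rho_2$ absolutely irreducible of dimensions
$n_1,n_2$. Put $T=\tr\rho$. The space of $\rho_1$ is the only proper non-zero
stable subspace of $\ov\rho$, since any other would be a complement to it.

\subsection{Definitions}
Let $J\subset\fm$ be an ideal and $d\le n$. A \emph{pseudocharacter} of dimension
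$d$ over $A/J$ is a linear map $t:\Lambda/J\Lambda\to A/J$ with $t(1)=d$ and
$t(xy)=t(yx)$ which satisfies the Frobenius identity
\[
\sum_{w\in S_{d+1}}\sgn(w)
\prod_{(i_1\,\cdots\,i_r)\text{ a cycle of }w}t(x_{i_1}\cdots x_{i_r})=0 .
\]
The trace of a $d$-dimensional representation is an example. Newton's formulas
attach to the power sums $t(x),\dots,t(x^d)$ a monic polynomial $P_{t,x}$ of
degree $d$. For a trace this is the characteristic polynomial of $x$. Take
$x_1=\dots=x_d=x$ and $x_{d+1}=y$ in the Frobenius identity, sort the terms by
the length of the cycle through $d+1$, and divide by $(-1)^dd!$. The result is
the Cayley--Hamilton identity (cf.\ \cite[Section 1.2.3]{BC09})
\begin{equation}\label{CH}
t\bigl(P_{t,x}(x)\,y\bigr)=0 .
\end{equation}

\begin{definition}[{\cite[Definition 1.5.2]{BC09}}]\label{defI}
Say that $T$ \emph{splits} modulo an ideal $J\subset\fm$ if $T\equiv t_1+t_2$
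modulo $J$, where $t_k$ is a pseudocharacter of dimension $n_k$ over $A/J$
lifting $\tr\rho_k$. The smallest such $J$ is the \emph{ideal of reducibility}
$I$.
\end{definition}

The existence of a smallest $J$ will be part of Proposition \ref{corner}.

\subsection{A basis of eigenvectors}
By the density theorem, $\rho_1\oplus\rho_2$ maps $\Lambda$ onto
$M_{n_1}(\bfF)\times M_{n_2}(\bfF)$. Choose $z\in\Lambda$ with
\[
\rho_1(z)=\diag(1,\dots,n_1),\qquad \rho_2(z)=\diag(n_1+1,\dots,n).
\]
The elements $1,\dots,n$ of $\bfF$ are distinct. By Hensel's lemma the
characteristic polynomial of $\rho(z)$ is therefore $\prod_i(X-\lambda_i)$, with
$\lambda_i\in A$ and $\ov\lambda_i=i$. Put
\[
e_i=\prod_{j\ne i}\frac{z-\lambda_j}{\lambda_i-\lambda_j}\in\Lambda .
\]

\begin{lemma}\label{basis}
Let $\sigma:\Lambda\to M_n(A)$ be any representation with trace $T$. Then $A^n$
has a basis in which $\sigma(z)=\diag(\lambda_1,\dots,\lambda_n)$. The matrix
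entries of $\sigma$ in such a basis satisfy
\begin{equation}\label{key}
\sigma_{ij}(x)\,\sigma_{ji}(y)=T(e_ixe_jy)\qquad(x,y\in\Lambda).
\end{equation}
\end{lemma}

\begin{proof}
By Newton's formulas $\sigma(z)$ has characteristic polynomial
$\prod_i(X-\lambda_i)$. The factors are pairwise comaximal, so $A^n$ is the
direct sum of the modules $\ker(\sigma(z)-\lambda_i)$. These are free because $A$
is local, and reduction modulo $\fm$ shows that they have rank one. In the
resulting basis $\sigma(e_i)$ is the matrix unit $E_{ii}$, which gives
\eqref{key}.
\end{proof}

Fix such a basis $v_1,\dots,v_n$ for $\rho$, and let $\rho_{ij}$ be the entries
of $\rho$ in it. They are $A$-linear, so each $A_{ij}=\rho_{ij}(\Lambda)$ is an
ideal of $A$. By the choice of $z$, the space of $\rho_1$ is spanned by
$\ov v_1,\dots,\ov v_{n_1}$. Thus $\ov v_j$ generates this subrepresentation if
$j\le n_1$, and generates all of $\ov\rho$ if $j>n_1$. In other words
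\begin{equation}\label{units}
A_{ij}\subset\fm\ \text{ if } j\le n_1<i,\qquad A_{ij}=A\ \text{ otherwise.}
\end{equation}

\begin{prop}\label{corner}
The ideal of reducibility is $I=A_{n1}$. In the basis $v_1,\dots,v_n$ the
representation $\rho$ is block upper-triangular modulo $I$.
\end{prop}

\begin{proof}
For $j\le n_1<i$ we have $A_{ni}=A_{j1}=A$ by \eqref{units}. The formula
\[
\rho_{n1}(x'e_i\,x\,e_jx'')=\rho_{ni}(x')\,\rho_{ij}(x)\,\rho_{j1}(x'')
\]
then shows that $A_{ij}\subset A_{n1}$. So $\rho$ is block upper-triangular
modulo $A_{n1}$, and the traces of its diagonal blocks split $T$ modulo $A_{n1}$.

Conversely, suppose that $T\equiv t_1+t_2$ modulo $J$ as in Definition
\ref{defI}. We compute modulo $J$. Put $P_k=P_{t_k,z}$, a lift of the
characteristic polynomial of $\rho_k(z)$. Applying \eqref{CH} to $t_1$ and $t_2$
gives
\[
P_1(\lambda_i)P_2(\lambda_i)=T\bigl(P_1(z)P_2(z)e_i\bigr)=0 .
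\]
For $i\le n_1$ the element $P_2(\lambda_i)$ is a unit, so $P_1(\lambda_i)=0$. As
the differences of the $\lambda_i$ are units,
$P_1=\prod_{i\le n_1}(X-\lambda_i)$. Hence $e_n$ is a multiple of $P_1(z)$. In
the same way $e_1$ is a multiple of $P_2(z)$. By \eqref{key} and \eqref{CH},
\[
\rho_{1n}(x)\,\rho_{n1}(y)=t_1(e_nye_1x)+t_2(e_1xe_ny)=0 .
\]
Since $A_{1n}=A$, this proves $A_{n1}\subset J$.
\end{proof}

\subsection{Self-duality}

\begin{thm}\label{principal}
Suppose that $\Lambda$ has an $A$-linear anti-automorphism $\tau$ with
\begin{equation}\label{self}
T\circ\tau=T,\qquad \tr\rho_k\circ\tau=\tr\rho_k\quad(k=1,2).
\end{equation}
Then $I$ is principal.
\end{thm}

\begin{proof}
The representation $\sigma(x)={}^t\rho(\tau(x))$ has trace $T$. The stable
subspaces of $\ov\sigma$ are the annihilators of those of $\ov\rho$. So there is
a single proper non-zero one, $U$, and the trace of $\Lambda$ on $U$ is
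$\tr\rho_2\circ\tau=\tr\rho_2$. By Newton's formulas the eigenvalues of $z$ on
$U$ are $n_1+1,\dots,n$.

Write $\sigma$ in a basis $w_1,\dots,w_n$ given by Lemma \ref{basis}. The vector
$\ov w_1$ has eigenvalue $1$, so it lies outside $U$ and generates $\ov\sigma$.
Hence $\sigma_{n1}(\Lambda)=A$. By \eqref{units} there is an $x_0\in\Lambda$ with
$\rho_{1n}(x_0)=1$. Applying \eqref{key} to $\rho$ and to $\sigma$ we get
\[
\rho_{n1}(y)=T(e_1x_0e_ny)=\sigma_{1n}(x_0)\,\sigma_{n1}(y)
\qquad(y\in\Lambda).
\]
Therefore $I=\rho_{n1}(\Lambda)=\sigma_{1n}(x_0)A$.
\end{proof}

\section{Crystalline extensions and Selmer groups}\label{selmer}

The material in this section is standard. We include a proof of the one
comparison statement that we need (cf.\ \cite[Section 4]{BlKa90} and
\cite[Proposition 2.2]{DFG04}). From now on Galois representations and cochains
are continuous.

\subsection{Local conditions}
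Let $K/\bfQ_p$ be finite and unramified. The ring $B=\Oo_K\otimes_{\bfZ_p}\Oo$ is
a finite product of discrete valuation rings. An object of the
Fontaine--Laffaille category $\MF$ is a finitely generated $B$-module $D$
equipped with
\begin{itemize}
\item $B$-submodules $D=\Fil^0D\supset\dots\supset\Fil^{p-1}D=0$ which are direct
summands over $\Oo_K$;
\item $(\mathrm{Frob}\otimes1)$-semilinear maps $\Phi^i:\Fil^iD\to D$ whose
images span $D$, with $\Phi^i=p\Phi^{i+1}$ on $\Fil^{i+1}D$.
\end{itemize}
We use the following facts from \cite{FL82}, normalized as in
\cite[Section 2.4.1]{CHT08}. The category $\MF$ is abelian, with the usual
kernels and cokernels, and its morphisms are strict for the filtrations. There is
an exact, fully faithful, covariant $\Oo$-linear functor $\bfG$ from $\MF$ to
finitely generated $\Oo$-modules with an action of $G_K$. We call the modules in
its essential image \emph{crystalline}. Subquotients of crystalline modules are
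crystalline, and $L$ is crystalline if all $L/\varpi^s$ are. If $L$ is
crystalline and $\Oo$-free, then $L\otimes E$ is crystalline in Fontaine's sense.

Let $L_1,L_2$ be crystalline and $\Oo$-free, and put
\[
M=\Hom_\Oo(L_2,L_1),\qquad V=M\otimes E,\qquad W=V/M .
\]
We identify $M/\varpi^s$ with $W[\varpi^s]$ through multiplication by
$\varpi^{-s}$. The Bloch--Kato subspace $H^1_f(K,V)\subset H^1(K,V)$ consists of
the classes of those extensions of $L_2\otimes E$ by $L_1\otimes E$ which are
crystalline in Fontaine's sense \cite[Section 3]{BlKa90}. Let $H^1_f(K,W)$ be its
image in $H^1(K,W)$, and let $H^1_f(K,W[\varpi^s])$ be the inverse image of
$H^1_f(K,W)$.

\begin{lemma}\label{FL}
Let $0\to L_1/\varpi^s\to X\to L_2/\varpi^s\to0$ be an exact sequence of
$(\Oo/\varpi^s)[G_K]$-modules with $X$ crystalline. Then its class lies in
$H^1_f(K,W[\varpi^s])$.
\end{lemma}

\begin{proof}
It suffices to lift $X$ to a crystalline extension of $L_2$ by $L_1$. Indeed, if
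$c\in H^1(K,M)$ is the class of such a lift, then $\varpi^{-s}c\in H^1_f(K,V)$
has the same image in $H^1(K,W)$ as the class of $X$.

Write $L_k=\bfG(D_k)$, with $D_k$ torsion-free. The given sequence comes from an
exact sequence $0\to D_1/\varpi^s\to D\to D_2/\varpi^s\to0$ in $\MF$ with
$\varpi^sD=0$. The graded pieces of $D_2$ are torsion-free, hence projective over
$B$. So there are projective submodules $C_i\subset D_2$ with
$\Fil^jD_2=\bigoplus_{i\ge j}C_i$. By strictness we can lift each $C_i/\varpi^s$
to $\Fil^iD$, and this identifies $D$ with $(D_1\oplus D_2)/\varpi^s$ as a
filtered module. On $C_i/\varpi^s$ we then have $\Phi^i_D=(h_i,\Phi^i_{D_2})$ for
a semilinear map $h_i:C_i/\varpi^s\to D_1/\varpi^s$.

By projectivity $h_i$ lifts to a semilinear map $\tilde h_i:C_i\to D_1$. On the
filtered module $\tilde D=D_1\oplus D_2$, define $\Phi^j$ to be $\Phi^j_{D_1}$ on
$\Fil^jD_1$ and $p^{i-j}(\tilde h_i,\Phi^i_{D_2})$ on $C_i$ for $i\ge j$. This
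makes $\tilde D$ an extension of $D_2$ by $D_1$ in $\MF$ which reduces to $D$.
Thus $\bfG(\tilde D)$ is the required lift.
\end{proof}

\subsection{Global Selmer groups}
A representation of $G_\Sigma$ over a complete Noetherian local $\Oo$-algebra
with residue field $\bfF$ is called \emph{crystalline} if, over every Artinian
quotient, its restrictions to the groups $G_{F_v}$ with $v\mid p$ are
crystalline. Let $L_1,L_2$ be crystalline representations of $G_\Sigma$ over
$\Oo$, and define $W$ as above. For $N=W$ or $N=W[\varpi^s]$ put
\[
H^1_\Sigma(F,N)=\ker\Bigl(H^1(G_\Sigma,N)\to
\prod_{v\mid p}H^1(F_v,N)/H^1_f(F_v,N)\Bigr).
\]

\begin{rem}
For finite modules, \cite{BK13} defines the local condition by means of
extensions in $\MF$. The two definitions agree where both apply (cf.\
\cite[Proposition 2.2]{DFG04}). The choice is immaterial below. Besides its
dimension, all we use about $H^1_\Sigma(F,W[\varpi])$ is that it contains the
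classes of crystalline extensions.
\end{rem}

\section{Setup for the deformation ring}\label{setup}

\subsection{Main assumptions}
Let $\rho_0$ be as in \eqref{rho0}. Its subquotients $\rho_1$ and $\rho_2$ are
crystalline. The following is \cite[Assumption 5.1]{BK13}.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
\item[(a)] For $k=1,2$ the universal crystalline deformation ring of $\rho_k$ is
$\Oo$. We write $\tilde\rho_k:G_\Sigma\to\GL_{n_k}(\Oo)$ for the universal
deformation and put $W=\Hom_\Oo(\tilde\rho_2,\tilde\rho_1)\otimes E/\Oo$, so that
$W[\varpi]=\Hom_\bfF(\rho_2,\rho_1)$.
\item[(b)] The $\bfF$-vector space $H^1_\Sigma(F,\Hom_\bfF(\rho_2,\rho_1))$ has
dimension one.
\end{enumerate}
\end{assumption}

By Lemma \ref{FL}, the space in (b) is spanned by the class of $\rho_0$.

\subsection{Definitions}
Deformations are taken to complete Noetherian local $\Oo$-algebras with residue
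field $\bfF$. They are considered up to strict equivalence, that is, up to
conjugation by matrices which reduce to the identity. Being a non-split extension
of non-isomorphic absolutely irreducible representations, $\rho_0$ has only
scalar endomorphisms. It therefore has a universal crystalline deformation ring
$R'_\Sigma$ \cite{Maz97,Ram93}.

Let $R_\Sigma$ be any non-zero quotient of $R'_\Sigma$. We write $\rho_\Sigma$
for the induced deformation, viewed also as a representation of
$\Lambda=R_\Sigma[G_\Sigma]$, and $I\subset R_\Sigma$ for its ideal of
reducibility. We call $\rho_\Sigma$ \emph{self-dual} if $\Lambda$ has an
$R_\Sigma$-linear anti-automorphism $\tau$ which satisfies \eqref{self} with
$T=\tr\rho_\Sigma$. The ring denoted by $R_\Sigma$ in \cite{BK13} is the
particular quotient obtained by imposing $T\circ\tau=T$ for a given $\tau$, such
as $\tau(g)=\chi(g)g^{-1}$ for a character $\chi$.

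\section{Upper-triangular deformations}\label{triangular}

\begin{prop}\label{bound}
Under Assumption \ref{ass} the structure map $\Oo\to R_\Sigma/I$ is surjective.
If moreover $H^1_\Sigma(F,W)$ is finite, then
$\#R_\Sigma/I\le\#H^1_\Sigma(F,W)$.
\end{prop}

\begin{proof}
Let $Q\in\GL_n(R_\Sigma)$ be the matrix whose columns are the vectors $v_i$ of
Proposition \ref{corner}. Both $\ov Q$ and the reduction of $Q^{-1}\rho_\Sigma Q$
modulo $I$ are block upper-triangular. After multiplying $Q$ on the right by a
block upper-triangular lift of $\ov Q^{-1}$, we may assume that $\ov Q=1$. The
diagonal blocks modulo $I$ are then crystalline deformations of $\rho_1$ and
$\rho_2$. By Assumption \ref{ass}(a) we have, up to strict equivalence,
\begin{equation}\label{form}
\rho_\Sigma\equiv\begin{bmatrix}\tilde\rho_1&b\\0&\tilde\rho_2\end{bmatrix}
\pmod I,\qquad \ov b=b_0 .
\end{equation}

Suppose that $\Oo\to R_\Sigma/I$ is not surjective. Then $R_\Sigma/I$ maps onto
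the ring of dual numbers $\bfF[\eps]$, and over this ring $b=b_0+\eps b_1$. The
subquotient $(\bfF[\eps]^{n_1}\oplus\bfF^{n_2})/\bfF^{n_1}$ of the
$\bfF[G_\Sigma]$-module $\bfF[\eps]^n$ is a crystalline extension of $\rho_2$ by
$\rho_1$ with upper right block $b_1$. By Lemma \ref{FL} and Assumption
\ref{ass}(b), there are a scalar $\alpha$ and a matrix $Y$ over $\bfF$ with
$b_1=\alpha b_0+Y\rho_2-\rho_1Y$. This says that
\[
\begin{bmatrix}\rho_1&b_0+\eps b_1\\0&\rho_2\end{bmatrix}=Z\rho_0Z^{-1},
\qquad Z=\begin{bmatrix}1+\eps\alpha&\eps Y\\0&1\end{bmatrix}.
\]
By universality the surjection $R'_\Sigma\to\bfF[\eps]$ factors through $\bfF$,
which is absurd. So $R_\Sigma/I$ is a quotient of $\Oo$.

Now let $\Oo/\varpi^s$, with $s\ge1$, be any finite quotient of $R_\Sigma/I$. By
Lemma \ref{FL}, the extension \eqref{form} over $\Oo/\varpi^s$ defines a class
$\xi\in H^1_\Sigma(F,W)$, represented by the cocycle
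$\varpi^{-s}b\tilde\rho_2^{-1}$. Its multiple $\varpi^{s-1}\xi$ is the image of
the class of $\rho_0$ under
\[
H^1(G_\Sigma,W[\varpi])\to H^1(G_\Sigma,W).
\]
We have $W[\varpi]^{G_\Sigma}=\Hom_{G_\Sigma}(\rho_2,\rho_1)=0$. Hence
$W^{G_\Sigma}=0$, and the displayed map is injective. Thus
$\varpi^{s-1}\xi\ne0$, and $\Oo\xi\cong\Oo/\varpi^s$. So every finite quotient of
$R_\Sigma/I$ embeds in $H^1_\Sigma(F,W)$ as an $\Oo$-module, which proves the
second assertion.
\end{proof}

\section{$R=T$ theorems}\label{RT}

Let $\Pi$ be a set of $\Oo$-algebra homomorphisms $R_\Sigma\to\Oo$. Write
$\bfT_\Sigma$ for the image of $R_\Sigma$ in $\prod_\Pi\Oo$, and
$\phi:R_\Sigma\twoheadrightarrow\bfT_\Sigma$ for the resulting map. This includes
the algebra of \cite[Section 8]{BK13}. We use only that $\bfT_\Sigma$ is
$\Oo$-torsion-free (in Theorem \ref{main1}) and reduced (in Theorem
\ref{main2}).

\begin{thm}\label{main1}
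Let Assumption \ref{ass} hold and let $\rho_\Sigma$ be self-dual. Suppose that
for some positive integer $m$
\begin{enumerate}
\item $\#H^1_\Sigma(F,W)\le\#\Oo/\varpi^m$;\footnote{The factor $\otimes E/\Oo$
is missing from this condition in the March 2011 statement of
\cite[Theorem 8.5]{BK13}. The introduction and Theorem 6.4 of that paper show
that $W$ is intended.}
\item $\#\bfT_\Sigma/\phi(I)\ge\#\Oo/\varpi^m$.
\end{enumerate}
Then $\phi:R_\Sigma\to\bfT_\Sigma$ is an isomorphism.
\end{thm}

\begin{proof}
By Theorem \ref{principal} we have $I=\pi R_\Sigma$ for some $\pi$ in the maximal
ideal. Put $N=\ker\phi$. By Proposition \ref{bound} and (1), the ring
$R_\Sigma/I$ is a quotient of $\Oo/\varpi^m$. By (2) the surjection
$R_\Sigma/I\to\bfT_\Sigma/\phi(I)$ is therefore bijective, so
$N\subset\pi R_\Sigma$.

Since $\pi$ divides $\varpi^m$ and $\bfT_\Sigma$ is $\Oo$-torsion-free,
$\phi(\pi)$ is not a zero divisor. Thus $\pi r\in N$ implies $r\in N$. It follows
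that $N=\pi N$, and $N=0$ by Nakayama's lemma.
\end{proof}

\begin{thm}\label{main2}
Let Assumption \ref{ass} hold and let $\rho_\Sigma$ be self-dual. Suppose that
\begin{enumerate}
\item $\bfT_\Sigma/\phi(I)=\Oo$;
\item $\#I/I^2\le\#\phi(I)/\phi(I)^2$.
\end{enumerate}
Then $\phi:R_\Sigma\to\bfT_\Sigma$ is an isomorphism.
\end{thm}

\begin{proof}
Again write $I=\pi R_\Sigma$ and $N=\ker\phi$. Proposition \ref{bound} and (1)
give $R_\Sigma/I=\bfT_\Sigma/\phi(I)=\Oo$, so $N\subset I$. The $\Oo$-module
$I/I^2$ is cyclic, so each of its proper quotients has strictly smaller
cardinality. By (2) the surjection $I/I^2\to\phi(I)/\phi(I)^2$ is then bijective,
and $N\subset\pi^2R_\Sigma$.

If $\pi^2r\in N$ then $\phi(\pi r)^2=0$, so $\pi r\in N$ because $\bfT_\Sigma$ is
reduced. Once more $N=\pi N$, and $N=0$.
\end{proof}

\begin{rem}
Self-duality was used only to make $I$ principal. As noted in
\cite[Remark 8.8]{BK13}, it can be replaced by the condition
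$\dim_\bfF H^1(G_\Sigma,\Hom_\bfF(\rho_1,\rho_2))=1$. The usual argument for this
(cf.\ \cite[Theorem 1.5.5]{BC09}) is also short in the basis of Proposition
\ref{corner}. Let $c$ be the lower left block of $\rho_\Sigma$ in that basis, and
let $\fm$ be the maximal ideal of $R_\Sigma$. The entries of $c$ generate $I$,
and $c(z)=0$. A linear form $\ell$ on $I/\fm I$ gives an extension
\[
\begin{bmatrix}\rho_1&0\\\ell(c)&\rho_2\end{bmatrix},
\]
whose class depends linearly on $\ell$. If it splits, then
$\ell(c)=\rho_2Y-Y\rho_1$ for some matrix $Y$. Evaluating at $z$ gives $Y=0$,
since $\rho_1(z)$ and $\rho_2(z)$ have no common eigenvalue. So $\ell=0$. Hence
$\dim_\bfF I/\fm I\le1$, and $I$ is principal.
\end{rem}

\begin{thebibliography}{BlKa90}

\bibitem[Ake25]{Ake25}
G.~Akers, \emph{Galois deformation rings and modularity in the residually
reducible case}, Int. J. Number Theory \textbf{21} (2025), 449--471;
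arXiv:2609.21156.

\bibitem[BC09]{BC09}
J.~Bella\"iche and G.~Chenevier, \emph{Families of Galois representations and
Selmer groups}, Ast\'erisque \textbf{324} (2009).

\bibitem[BK11]{BK11}
T.~Berger and K.~Klosin, \emph{An $R=T$ theorem for imaginary quadratic fields},
Math. Ann. \textbf{349} (2011), 675--703.

\bibitem[BK13]{BK13}
T.~Berger and K.~Klosin, \emph{On deformation rings of residually reducible
Galois representations and $R=T$ theorems}, Math. Ann. \textbf{355} (2013),
481--518. Numbering refers to the March 2011 version, arXiv:1103.5100.

\bibitem[BK19]{BK19}
T.~Berger and K.~Klosin, \emph{Modularity of residual Galois extensions and the
Eisenstein ideal}, Trans. Amer. Math. Soc. \textbf{372} (2019);
arXiv:1810.07808.

\bibitem[BlKa90]{BlKa90}
S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The
Grothendieck Festschrift, Vol.~I, Progr. Math. \textbf{86}, Birkh\"auser, 1990,
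333--400.

\bibitem[Cal06]{Cal06}
F.~Calegari, \emph{Eisenstein deformation rings}, Compos. Math. \textbf{142}
(2006), 63--83.

\bibitem[CHT08]{CHT08}
L.~Clozel, M.~Harris and R.~Taylor, \emph{Automorphy for some $l$-adic lifts of
automorphic mod $l$ Galois representations}, Publ. Math. Inst. Hautes \'Etudes
Sci. \textbf{108} (2008), 1--181.

\bibitem[DFG04]{DFG04}
F.~Diamond, M.~Flach and L.~Guo, \emph{The Tamagawa number conjecture of adjoint
motives of modular forms}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004),
663--727.

\bibitem[FL82]{FL82}
J.-M.~Fontaine and G.~Laffaille, \emph{Construction de repr\'esentations
$p$-adiques}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 547--608.

\bibitem[Hua23]{Hua23}
X.~Huang, \emph{On deformation rings of residual Galois representations with
three Jordan--H\"older factors and modularity}, arXiv:2308.02708.

\bibitem[Maz97]{Maz97}
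B.~Mazur, \emph{An introduction to the deformation theory of Galois
representations}, Modular forms and Fermat's last theorem, Springer, 1997,
243--311.

\bibitem[Ram93]{Ram93}
R.~Ramakrishna, \emph{On a variation of Mazur's deformation functor}, Compositio
Math. \textbf{87} (1993), 269--286.

\bibitem[Urb99]{Urb99}
E.~Urban, \emph{On residually reducible representations on local rings},
J.~Algebra \textbf{212} (1999), 738--742.

\bibitem[Wil88]{Wil88}
A.~Wiles, \emph{On ordinary $\lambda$-adic representations associated to modular
forms}, Invent. Math. \textbf{94} (1988), 529--573.

\end{thebibliography}

\end{document}
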